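\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Elasto-Plastic Oscillator in the Weak-Noise Regime:\\ Diffusion Coefficient of the Plastic Drift and Statistics of Slips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

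\begin{abstract}
A unit mass on an elastic-perfectly-plastic spring is damped at rate $\gamma$ and driven by white noise of intensity $\sigma$. The spring slips whenever its force reaches the yield limit, and the variance of the accumulated plastic deformation grows linearly in time. Evaluating the growth rate $\cD$ is a classical problem of random vibration that goes back to Karnopp and Scharton (1966). Bensoussan, Mertz and Yam (2012) proved that the rate exists, but its value has been accessible only through heuristic approximations and numerical computation.

We determine $\cD$ up to a factor $1+o(1)$ as $\sigma\to0$, that is, at high yield levels, uniformly over bounded $\gamma\ge0$. The Karnopp--Scharton estimate is shown to be asymptotically correct if and only if $\gamma/\sigma\to\infty$. Otherwise it has to be multiplied by an explicit Wiener--Hopf factor. Without damping, $\cD\sim(1-2^{-1/2})|\zeta(1/2)|\,\sigma^3$. We also find the frequency of slips and their size distribution, which is that of the minimum of an exponential variable and a Gaussian ladder height. The proofs reduce these quantities to a single regeneration cycle, whose mean length is computed from an exact solution of a Poisson equation in one regime and by time reversal in the other.
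\end{abstract}

\section{Introduction}

For $\sigma>0$ and $\gamma\ge0$, let $X=(Z,Y)$ be the diffusion in the strip $[-1,1]\times\R$ given by
\begin{equation}\label{eq:model}
\begin{split}
\dd Y(t)&=-\big(\gamma Y(t)+Z(t)\big)\dd t+\sigma\dd W(t),\\
\dd Z(t)&=Y(t)\dd t-\dd P(t),\\
\dd P(t)&=\big(Y(t)^+\one_{[Z(t)=1]}-Y(t)^-\one_{[Z(t)=-1]}\big)\dd t,\qquad P(0)=0,
\end{split}
\end{equation}
where $W$ is a standard Brownian motion. Thus $Z$ is the Skorokhod reflection of $Z(0)+\int_0^\cdot Y$ in $[-1,1]$. The reflection map is Lipschitz, so \eqref{eq:model} has a unique strong solution, and $X$ is a strong Markov process. Write $K(t)$ for the total variation of $P$ on $[0,t]$. This paper finds the sharp asymptotics, as $\sigma\to0$, of
\begin{equation}\label{eq:DK}
\cD:=\lim_{t\to\infty}\frac{\operatorname{Var}P(t)}{t}\qquad\text{and}\qquad \cK:=\lim_{t\to\infty}\frac{K(t)}{t}.
\end{equation}

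Equation \eqref{eq:model} describes the \emph{elasto-perfectly-plastic oscillator}, the basic model of a structure that can yield under random loading. Here $Y$ is the velocity, $Z$ the elastic deformation, $P$ the plastic deformation, and $Z+P$ the displacement. The number $\cD$ is the diffusion coefficient of the permanent drift of the structure, and $\cK$ is the mean power dissipated by yielding. An oscillator of unit mass with stiffness $k$, damping $c_0$, yield displacement $d$ and noise intensity $\sigma_0$ reduces to \eqref{eq:model} with $\gamma=c_0k^{-1/2}$ and $\sigma=\sigma_0d^{-1}k^{-3/4}$. Weak noise is therefore the same as a high yield level.

The study of this model began with Caughey \cite{Ca} and with Karnopp and Scharton \cite{KS}. The latter treated each \emph{slip}, that is, each visit to the yield limit, as an isolated level crossing of the linear oscillator whose kinetic energy is turned into plastic work. Put $\beta=2\gamma/\sigma^2$. In their picture slips occur at Rice's rate $\pi^{-1}\e^{-\beta/2}$ and are exponential with mean $1/\beta$. Giving them independent signs leads to the estimate
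\begin{equation}\label{eq:KS}
\cD_{\rm KS}:=\frac{2}{\pi\beta^2}\,\e^{-\beta/2}.
\end{equation}
It was soon recognized that, under light damping, slips arrive in clumps and alternate in direction. Approximations that allow for light damping have been built from clump models \cite{VV,Feau}, from Slepian processes \cite{Di,DB} and from stochastic averaging \cite{Ro,BB}. They are supported by simulation rather than proof.

On the rigorous side, Bensoussan and Turi \cite{BT} established ergodicity of $X$ for $\gamma>0$. Bensoussan, Mertz and Yam \cite{BMY} proved that the first limit in \eqref{eq:DK} exists and expressed it through independent ``long cycles''. The coefficient was then characterized by nonlocal partial differential equations \cite{BFMY} and used in asymptotic formulas for the risk of failure \cite{FLM}. Numerical methods for it, and for related hysteretic oscillators, are developed in \cite{MSW,GIW}. To our knowledge, no formula for $\cD$ has been proved in the weak-noise regime, and even its order of magnitude under light damping has remained open.

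There are three obstacles. The stationary law of $X$ is not explicit. Successive slips in a clump partly cancel, so that $\cD$ depends on the parity of the number of half-oscillations between them, which an average over the phase does not record. Finally, the time needed to return to the yield limit from the interior ranges from order $\sigma^{-2}$ to $\e^{\gamma/\sigma^2}$, depending on the damping.

We use the fact, observed in \cite{BMY}, that every slip ends at one of the two points $(\pm1,0)$. This reduces \eqref{eq:DK} to hitting estimates within one regeneration cycle, which we obtain by comparison with linear diffusions. Banerjee and Mukherjee \cite{BM} used such a reduction to obtain steady-state tails for another degenerate reflected diffusion. Near the yield limit, the energies at successive turning points approximate a Gaussian random walk. A walk of this kind, and its treatment by the Wiener--Hopf method, appear in the formal theory of Kramers' escape problem due to Mel'nikov and Meshkov \cite{MM}. The cancellation of slips is captured here by evaluating the Wiener--Hopf factor of the walk at the point $-1$. The mean cycle length is found from an explicit solution of the Poisson equation for the linear oscillator when $\gamma\ll\sigma$, and from a time-reversal identity otherwise.

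Section~\ref{sec:main} states the two main results. Section~\ref{sec:reg} sets up the cycles and states the cycle estimates. These are proved in Section~\ref{sec:light} for very light damping and in Section~\ref{sec:rare} for all other damping. Section~\ref{sec:proofs} deduces the main results. Two auxiliary lemmas are proved in the appendices.

\section{Main results}\label{sec:main}

Fix $\gamma_0>0$ and assume throughout that $\gamma\in[0,\gamma_0]$. Define
\[
\beta:=\frac{2\gamma}{\sigma^2},\qquad s:=\sigma\sqrt{\pi/2},\qquad \kappa:=\beta s=\sqrt{2\pi}\,\frac{\gamma}{\sigma},\qquad \Lambda(\beta):=\frac{\beta}{\e^{\beta/2}-1},
\]
with $\Lambda(0):=2$. Near the yield limit, the energy gained in half an oscillation is approximately Gaussian with mean $-\kappa s/2$ and standard deviation $s$. Accordingly, let $(S_n)_{n\ge0}$ be a random walk from $0$ with $\mathcal N(-\kappa/2,1)$ steps. For $\kappa>0$ put
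\begin{equation}\label{eq:pab}
p(\kappa):=\exp\Big(-\sum_{n\ge1}\frac{\Pb(S_n>0)}{n}\Big),\qquad a(\kappa):=\frac{2p(\kappa)^2}{\kappa^2},\qquad b(\kappa):=\frac1\kappa-2\sum_{n\text{ odd}}\frac{\E S_n^+}{n}.
\end{equation}
By Lemma~\ref{lem:walk} below, $a$ and $b$ extend to positive continuous functions on $[0,\infty)$, with
\begin{equation}\label{eq:zero}
a(0)=1,\qquad b(0)=\frac{(2-\sqrt2)\,|\zeta(1/2)|}{\sqrt{2\pi}},
\end{equation}
where $\zeta$ is the Riemann zeta function. Our first theorem evaluates both limits in \eqref{eq:DK}.

\begin{theorem}\label{th:main}
As $\sigma\to0$, uniformly in $\gamma\in[0,\gamma_0]$,
\[
\cD=(1+o(1))\,\frac{\sqrt{2\pi}}{4}\,\sigma^3\Lambda(\beta)\,a(\kappa)\,b(\kappa),\qquad
\cK=(1+o(1))\,\frac{\sigma^2}{4}\,\Lambda(\beta)\,a(\kappa).
\]
\end{theorem}

The damping enters on two scales. The factor $\Lambda(\beta)$ changes when $\gamma$ is of order $\sigma^2$ and measures how often the energy is near the yield level. The factors $a$ and $b$ change when $\gamma$ is of order $\sigma$ and describe the clumps.

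\begin{remark}\label{rem:KS}
For $\gamma>0$, the first formula can be rewritten as
\[
\frac{\cD}{\cD_{\rm KS}}=(1+o(1))\,\frac{p(\kappa)^2\,\kappa\,b(\kappa)}{1-\e^{-\beta/2}}.
\]
Along sequences with $\sigma\to0$ there are three regimes.
\begin{enumerate}[(i)]
\item If $\gamma/\sigma\to\infty$, the ratio tends to $1$. This proves the Karnopp--Scharton estimate, in particular for every fixed $\gamma>0$.
\item If $\kappa\to\kappa_\infty\in(0,\infty)$, the ratio tends to $p(\kappa_\infty)^2\kappa_\infty b(\kappa_\infty)\in(0,1)$. For $\gamma=\sigma$ this limit is about $0.56$. The factor $p^2$ is the depopulation factor of \cite{MM}. The factor $\kappa b$ accounts for the sizes and signs of the slips.
\item If $\gamma/\sigma\to0$, the ratio tends to $0$, and
\[
\cD\sim c_*\,\sigma^3\,\frac{\gamma/\sigma^2}{\e^{\gamma/\sigma^2}-1},\qquad c_*:=\Big(1-\frac1{\sqrt2}\Big)|\zeta(1/2)|=0.4277\ldots
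\]
In particular $\cD\sim c_*\sigma^3$ for the undamped oscillator.
\end{enumerate}
Hence \eqref{eq:KS} is asymptotically exact if and only if $\gamma/\sigma\to\infty$.
\end{remark}

The second theorem describes individual slips. Formally, a slip is a maximal time interval of positive length on which $|Z|=1$, and its size is the increment of $K$ over that interval. Arbitrarily small slips occur right after each return to $(\pm1,0)$, so we count those above a threshold. Let $\nu(r)$ be the almost sure long-run number of slips of size larger than $r$ per unit time. Let $J_\kappa$ be the first strictly positive value of the walk $(-S_n)$, and put
\[
\ell:=\frac{s}{1+\kappa},\qquad \nu_0:=\frac{\sigma\,\Lambda(\beta)\sqrt{a(\kappa)}}{2\sqrt\pi}.
\]

\begin{theorem}\label{th:slips}
Fix $x>0$ and let $r=x\ell$. As $\sigma\to0$, uniformly in $\gamma\in[0,\gamma_0]$,
\[
\nu(r)=\nu_0\Big(\e^{-\beta r}\,\Pb(sJ_\kappa>r)+o(1)\Big).
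\]
\end{theorem}

Thus a typical slip is the smaller of two independent variables: the exponential variable of Karnopp and Scharton, and the ladder height $sJ_\kappa$. The first determines the size when $\gamma\gg\sigma$, and the second when $\gamma\ll\sigma$.

\begin{remark}
Both theorems are leading-order statements. We do not prove a rate for the $o(1)$ terms.
\end{remark}

\section{Regenerative structure of the oscillator}\label{sec:reg}

Constants $c,C>0$ may change from line to line and depend only on $\gamma_0$ unless stated otherwise. We write $\|\cdot\|_k$ for the $L^k$ norm and $H(x):=|x|^2/2$ for the energy. Note that $c\sigma^2\le\ell\le s$ for $\sigma\le1$.

We first recall the linear oscillator. Let $A=\left(\begin{smallmatrix}0&1\\-1&-\gamma\end{smallmatrix}\right)$ and
\[
U(t)=(U_1(t),U_2(t)):=\e^{tA}x+G(t),\qquad G(t):=\sigma\int_0^t\e^{(t-u)A}e_2\dd W(u).
\]
Its generator is $\cL=y\partial_z-(\gamma y+z)\partial_y+\frac{\sigma^2}{2}\partial_y^2$, and we put $T:=\inf\{t>0:|U_1(t)|\ge1\}$. Since
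\[
|\e^Ax|^2=|x|^2-2\gamma\int_0^1(e_2\cdot\e^{tA}x)^2\dd t,
\]
and the integral is at least $c|x|^2$ by compactness in $\gamma$, we have
\begin{equation}\label{eq:contract}
\|\e^{tA}\|\le\e^{-c\gamma\lfloor t\rfloor}.
\end{equation}
The covariance $\Sigma_t$ of $G(t)$ satisfies $c\sigma^2I\le\Sigma_t\le\sigma^2tI$ for $t\ge1$. For $\gamma>0$ it equals $\beta^{-1}(I-\e^{tA}\e^{tA^{\top}})$. Integration by parts gives $\sup_{t\le2\pi}|G(t)|\le C\sigma\sup_{t\le2\pi}|W(t)|$. Therefore, for integers $j\ge1$ and $j':=\min\{j,1/\gamma\}$,
\begin{equation}\label{eq:gauss}
\Pb\Big(\sup_{t\le2\pi}|G(t)|\ge r\Big)\le C\e^{-cr^2/\sigma^2},\qquad
\Pb\Big(\sup_{j\le t\le j+1}|G(t)|\ge r\Big)\le C\e^{-cr^2/(\sigma^2j')}.
\end{equation}
If $X(0)=U(0)$, then $X(t)=U(t)-\int_0^t\e^{(t-u)A}e_1\dd P(u)$, and so
\begin{equation}\label{eq:compare}
|X(t)-U(t)|\le K(t).
\end{equation}

The next lemma controls the motion near the yield limit. It involves $\omega:=\sup_{0<t\le1}|W(t)|/t^{1/3}$, which has a Gaussian tail.

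\begin{lemma}\label{lem:local}
\begin{enumerate}[{\normalfont(i)}]
\item If $X(0)=(1,0)$, then $K(1)\le C\min\{\sigma\omega,(\sigma\omega)^3\}$.
\item If $U(0)=(1,-y)$ with $0<y\le1/8$, then $T>1$ on the event $[\sigma\omega\le1/16,\ C(\sigma\omega)^{3/2}<y]$.
\item Let $X(0)=(1,y)$ with $y\ge0$, let $\rho'$ be the first zero of $Y$, and put $\bar y=y+\sigma^2$. For $k\ge2$,
\[
\|\rho'\|_k\le C_k\bar y,\qquad \|K(\rho')-y^2/2\|_k\le C_k\big(\gamma\bar y^3+\sigma\bar y^{3/2}\big).
\]
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:local} is proved in Appendix~\ref{app:local}. We now define a cycle by
\[
\tau:=\inf\{t\ge1:|Z(t)|=1\},\qquad \eps:=Z(\tau),\qquad \Theta:=\tfrac12Y(\tau)^2,\qquad \rho:=\inf\{t\ge\tau:Y(t)=0\},
\]
and we put $\Delta:=P(\rho)$ and $V:=K(\rho)$. Waiting for one unit of time skips the small slips that follow the start. On $[1,\tau]$ the process $X$ moves as a linear oscillator, and $\Theta=H(X(\tau))-1/2$ is its excess energy when it yields.

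\begin{lemma}\label{lem:regen}
From every initial state, $\rho$ and $V$ have moments of all orders, $X(\rho)=(\eps,0)$, and $\Pb(\eps=-1)>0$.
\end{lemma}

\begin{proof}
The variance of $U_1(1)$ is positive and does not depend on the starting point. Hence $T$ and $\tau$ have geometric tails, uniformly in that point. If $Z(t)=1$ and $Y(t)<0$ for some $t>0$, then $Z$ would be strictly decreasing just before $t$, which contradicts $Z\le1$. By symmetry, $\eps Y(\tau)\ge0$. So $Z=\eps$ on $[\tau,\rho]$ and $X(\rho)=(\eps,0)$.

From \eqref{eq:model} we have $|Y(t)|\le|Y(0)|+t+2\sigma\sup_{u\le t}|W(u)|$. Thus $K(1)$ and $Y(\tau)$ have all moments, and Lemma~\ref{lem:local}(iii) gives the same for $\rho$ and $V$. Finally, by Girsanov's theorem the event $[Y<-4\text{ on }[1/2,1]]$ has positive probability, and on it $Z(1)=-1$.
\end{proof}

The dynamics is invariant under $(X,P)\mapsto(-X,-P)$. By the strong Markov property, successive cycles are therefore i.i.d.\ once each is multiplied by the sign of its starting point. From now on $X(0)=(1,0)$ unless stated otherwise. The following is a variant of the long-cycle formula of \cite{BMY}.

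\begin{proposition}\label{prop:cycle}
The limits in \eqref{eq:DK} exist, the second almost surely, and do not depend on the initial state. They are given by
\begin{equation}\label{eq:cycle}
\cD=\frac1{\E\rho}\Big(\E\Delta^2+\frac{2\,\E\Delta\;\E(\eps\Delta)}{1-\E\eps}\Big),\qquad \cK=\frac{\E V}{\E\rho}.
\end{equation}
\end{proposition}

\begin{proof}
The formula for $\cK$ is the renewal-reward theorem. Let $(\rho_j,\eps_j,\Delta_j,V_j)$ be the i.i.d.\ cycle variables, and put $\varsigma_j=\eps_1\cdots\eps_j$, $\varsigma_0=1$ and $u=\E\Delta/(1-\E\eps)$. Then
\[
M_n:=\sum_{j\le n}\varsigma_{j-1}(\Delta_j+u\eps_j-u)=P(\rho_1+\dots+\rho_n)+u(\varsigma_n-1)
\]
is a martingale. Its increments have constant conditional variance
\[
v=\E(\Delta+u\eps-u)^2=\E\Delta^2+2u\,\E(\eps\Delta).
\]
Let $n(t)$ be the index of the first cycle that ends after time $t$. By optional stopping, $\E M_{n(t)}=0$ and $\E M_{n(t)}^2=v\,\E n(t)\sim vt/\E\rho$. Moreover $|P(t)-M_{n(t)}|\le2|u|+V_{n(t)}$. For every $L$ we have $\E V_{n(t)}^2\le L^2+\E n(t)\,\E(V^2;V>L)$, so $\E V_{n(t)}^2=o(t)$. This gives the formula for $\cD$. A different initial state only changes the first cycle, which has finite moments.
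\end{proof}

It remains to understand one cycle. Its limit is described by the walk $(S_n)$. Let $N:=\inf\{n\ge1:S_n>0\}$. For $\kappa\in[0,\infty)$ define a pair $(\eps_\kappa,\Theta_\kappa)$ as follows. On $[N<\infty]$ it equals $((-1)^N,S_N)$. Given $[N=\infty]$, which has positive probability only for $\kappa>0$, $\eps_\kappa$ is a fair sign, and $\Theta_\kappa$ is independent of it with density
\[
\kappa\,\e^{-\kappa h}\,\Pb(J_\kappa>h)/p(\kappa),\qquad h>0.
\]
Let $\cE$ be a standard exponential variable independent of everything else.

\begin{lemma}\label{lem:walk}
\begin{enumerate}[{\normalfont(i)}]
\item The functions $a,b$ extend to positive continuous functions on $[0,\infty)$ satisfying \eqref{eq:zero}. As $\kappa\to\infty$, $p(\kappa)\to1$ and $\kappa b(\kappa)\to1$.
\item For $\kappa>0$ and $h\ge0$,
\[
\Pb(N=\infty)=\Pb(J_\kappa>\cE/\kappa)=p(\kappa),\qquad \Pb(h+S_n<0\ \ \forall n\ge1)=p(\kappa)\,\Pb(J_\kappa>h).
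\]
\item For $\kappa\ge0$, $\Theta_\kappa$ has the law of $\min\{J_\kappa,\cE/\kappa\}$. Moreover $\E\eps_\kappa<1$, $\E\Theta_\kappa=\sqrt{a(\kappa)/2}$, and
\[
\E\Theta_\kappa^2+\frac{2\,\E(\eps_\kappa\Theta_\kappa)\,\E\Theta_\kappa}{1-\E\eps_\kappa}=2b(\kappa)\,\E\Theta_\kappa.
\]
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:walk} is proved in Appendix~\ref{app:walk}. The next theorem collects the cycle estimates on which both main results rest.

\begin{theorem}\label{th:cycle}
Let $(\sigma,\gamma)$ run through a sequence with $\sigma\to0$ and $\kappa\to\kappa_\infty\in[0,\infty]$.
\begin{enumerate}[{\normalfont(i)}]
\item For every $k$, $\|\Theta/\ell\|_k$ is bounded along the sequence.
\item If $\kappa_\infty<\infty$, then $(\eps,\Theta/s)$ converges in law to $(\eps_{\kappa_\infty},\Theta_{\kappa_\infty})$. If $\kappa_\infty=\infty$, then $(\eps,\beta\Theta)$ converges in law to a fair sign and an independent copy of $\cE$.
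\item $\nu_0\,\E\rho\to1$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{th:cycle} for $\kappa_\infty=0$ in Section~\ref{sec:light}, and for $\kappa_\infty>0$ in Section~\ref{sec:rare}. In both sections limits are taken along the given sequence, and $\sigma$ is assumed small. By Lemma~\ref{lem:local}(iii), part (i) implies $\E(\rho-\tau)=o(1)$. So in part (iii) we may replace $\rho$ by $\tau$.

\section{Analysis of a cycle under very light damping}\label{sec:light}

We first identify the random walk. We then bound the excess energy at yielding, and finally compute the mean cycle length.

\subsection{Energy at the turning points}

The following lemma holds for all finite $\kappa_\infty$ and is used again in Section~\ref{sec:rare}. For $h\ge0$ let
\[
B(t):=h-\frac{\kappa_\infty}{\pi}\int_0^t\sin^2u\dd u-\sqrt{\frac2\pi}\int_0^t\sin u\dd W(u).
\]
Then $B(n\pi)=h+S_n$, where $(S_n)$ is the walk with parameter $\kappa_\infty$. Put $N_h:=\inf\{n\ge1:h+S_n>0\}$.

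\begin{lemma}\label{lem:rw}
Assume $\kappa_\infty<\infty$. Let $U'$ be one of the following:
\begin{enumerate}[{\normalfont(a)}]
\item the linear oscillator on $[1,\infty)$ with $U'(1)=X(1)$, in which case $h:=0$;
\item the linear oscillator started at time $0$ from $(1,-\sqrt{2sh_\sigma})$, where $h_\sigma\to h$.
\end{enumerate}
Let $\tau':=\inf\{t\ge1:|U_1'(t)|\ge1\}$. Then, in probability, $(H(U')-1/2)/s\to B$ uniformly on compact subsets of $[1,\infty)$, and $\tau'\to\pi N_h$ in $[1,\infty]$. On $[N_h<\infty]$,
\[
\Big(U_1'(\tau'),\ \frac{H(U'(\tau'))-1/2}{s}\Big)\longrightarrow\big((-1)^{N_h},\ h+S_{N_h}\big)\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
In case (b), since $\gamma\to0$, we have $U'(t)\to(\cos t,-\sin t)$ uniformly on compact sets, in probability. It\^o's formula gives
\[
\dd H(U')=\big(\sigma^2/2-\gamma U_2'^2\big)\dd t+\sigma U_2'\dd W.
\]
As $\gamma/s=\kappa/\pi$ and $\sigma/s=\sqrt{2/\pi}$, the convergence to $B$ follows. In case (a), $U'$ stays within $K(1)$ of the linear oscillator started at $(1,0)$, and $K(1)/s\to0$ by Lemma~\ref{lem:local}(i). So the same two limits hold.

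Pass to a subsequence along which both limits hold almost surely. Almost surely $B(n\pi)\neq0$ for all $n\ge1$. Choose short intervals $I_n$ centered at $n\pi$ on which $B$ has no zero. On bounded parts of $[1,\infty)$ outside these intervals, eventually $|U_1'|<1$. If $B(n\pi)<0$, then eventually $H(U')<1/2$ on $I_n$, and so $|U_1'|<1$ there. If $B(n\pi)>0$, then $U_2'$ eventually has a zero in $I_n$, and at this zero $|U_1'|=\sqrt{2H(U')}>1$. Since the intervals can be taken arbitrarily short, the remaining claims follow.
\end{proof}

For the rest of this section $\kappa_\infty=0$, that is,
\[
\gamma=o(\sigma),\qquad \beta=o(1/\sigma),\qquad \ell\sim s.
\]
Then $N<\infty$ almost surely, and Lemma~\ref{lem:rw}(a) gives Theorem~\ref{th:cycle}(ii).

\subsection{Bounds on the excess energy}

\begin{lemma}\label{lem:overshoot}
There is a random variable $\Xi$ with $\E\e^{c\Xi/\sigma}\le C$ such that $\big||X(1)|-1\big|\le\Xi$ and $\sup_{1\le t\le\tau}|X(t)|\le1+\Xi$.
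\end{lemma}

\begin{proof}
Start $U$ from an arbitrary point $x$, and let $r_j=|U(2\pi j)|$. On $[0,2\pi]$ the matrix $\e^{tA}$ differs from a rotation through the angle $t$ by at most $2\pi\gamma\le2\pi\sigma$. This has two consequences, conditionally on the past at time $2\pi j$.
\begin{enumerate}[(1)]
\item If $r_j\ge1+4\pi\sigma$, then at some time in $[2\pi j,2\pi(j+1)]$ the conditional mean of $U_1$ is at least $1$. Hence $T\le2\pi(j+1)$ with probability at least $1/2$.
\item If $r_j<1+4\pi\sigma$, then $U(2\pi(j+1))$ has a mean of norm at least $r_j-C\sigma$ and covariance at least $c\sigma^2I$. Hence $r_{j+1}\ge r_j+\sigma$ with probability at least $c$.
\end{enumerate}
So, for an integer $k\ge0$, from any state with $r_j\ge1-k\sigma$ the time $T$ occurs within $k+C$ periods with probability at least $c^{k+C}$. By the Markov property, uniformly in $x$,
\begin{equation}\label{eq:visits}
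\E_x\#\{j\ge0:2\pi j<T,\ r_j\ge1-k\sigma\}\le(k+C)\,c^{-k-C}\le\e^{C'(k+1)}.
\end{equation}

Define
\[
\xi_j:=\sup_{t\le2\pi}\big|U(2\pi j+t)-\e^{tA}U(2\pi j)\big|,\qquad \eta_j:=\big(\xi_j-(1-r_j)^+\big)^+\one_{[2\pi j<T]}.
\]
During the $j$-th period $|U|\le r_j+\xi_j$. By induction on $j$,
\[
\sup_{t\le T}(|U(t)|-1)^+\le(|x|-1)^++\sum_j\eta_j.
\]
If $(1-r_j)^+\in((k-1)\sigma,k\sigma]$ and $\lambda\in(0,1]$, then \eqref{eq:gauss} bounds the conditional mean of $\e^{\lambda\eta_j/\sigma}-1$ by $C\lambda\e^{-ck^2}$. Sum over $k$ using \eqref{eq:visits}. For a small constant $\lambda$ this gives
\[
\sup_x\E_x\sum_j(\e^{\lambda\eta_j/\sigma}-1)\le\tfrac12.
\]
Now expand the product $\prod_j\big(1+(\e^{\lambda\eta_j/\sigma}-1)\big)$. By the Markov property, its terms of degree $i$ have total mean at most $2^{-i}$. Hence $\E_x\exp(\lambda\sum_j\eta_j/\sigma)\le2$.

Apply this with $x=X(1)$ and put $\Xi:=\big||X(1)|-1\big|+\sum_j\eta_j$. The first term is at most $C\sigma(1+\omega)$ by \eqref{eq:compare} and Lemma~\ref{lem:local}(i), which completes the proof.
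\end{proof}

Since $\Theta\le\Xi+\Xi^2/2$, Theorem~\ref{th:cycle}(i) follows.

\subsection{Mean length of a cycle}

Define $f$ on $[0,\infty)$ by $f(0)=0$ and
\[
f'(v)=\frac{2}{\sigma^2}\int_0^1\e^{\beta vu}\dd u.
\]
Then $f'$ is nondecreasing, and
\begin{equation}\label{eq:f}
f'(1/2)=\frac{4}{\sigma^2\Lambda(\beta)}\ge\frac2{\sigma^2},\qquad \Big|\log\frac{f'(v)}{f'(1/2)}\Big|\le\beta\,|v-1/2|.
\end{equation}
The function $f\circ H$ solves the equation $\cL\varphi=1$ only after averaging over the phase. The next lemma supplies an exact solution close to it.

\begin{lemma}\label{lem:poisson}
For $\gamma\le1$ there is a smooth function $\varphi\ge0$ on $\R^2$ with $\varphi(0)=0$, $\cL\varphi=1$ and
\begin{equation}\label{eq:grad}
|\nabla(\varphi-f\circ H)(x)|\le C\gamma\,|x|\,f'(H(x)).
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma=0$ take $\varphi=f\circ H=2H/\sigma^2$. Let $\gamma>0$. For $\xi\in\R^2$ put
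\[
F(\xi,x):=\cosh(\xi\cdot x)\,\e^{-|\xi|^2/(2\beta)},\qquad w(\xi):=(-\xi_2,\ \xi_1-\gamma\xi_2),\qquad Q(\xi):=|\xi|^2-\gamma\xi_1\xi_2.
\]
Direct differentiation, using $\sigma^2/2=\gamma/\beta$, shows that $\cL_xF=w\cdot\nabla_\xi F$. Also $w\cdot\nabla Q=-\gamma Q$ and $\operatorname{div}w=-\gamma$, so that $\operatorname{div}(w/Q)=0$ away from the origin. Let
\[
I(x):=\int_{\R^2}\big(F(\xi,x)-F(\xi,0)\big)\frac{\dd\xi}{Q(\xi)}\ \ge0.
\]
Apply the divergence theorem outside a small disc, and note that $w\cdot\xi=-\gamma\xi_2^2$. This gives
\[
\cL I=\lim_{r\to0}\int_{|\xi|>r}\operatorname{div}_\xi\Big(\frac{Fw}{Q}\Big)\dd\xi=\gamma\int_0^{2\pi}\frac{\sin^2\theta}{Q(\cos\theta,\sin\theta)}\dd\theta=:c_\gamma=\pi\gamma\,(1+O(\gamma)).
\]
Set $\varphi:=I/c_\gamma$.

If $c_\gamma Q(\xi)$ is replaced by $\pi\gamma|\xi|^2$ in the definition of $\varphi$, then termwise integration in polar coordinates gives
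\[
\frac1\gamma\sum_{k\ge1}\frac{(\beta H(x))^k}{k\cdot k!}=f(H(x)).
\]
This replacement changes the integrand by a factor $1+O(\gamma)$. Hence
\[
|\nabla(\varphi-f\circ H)(x)|\le C\gamma\int|\xi|\,|\sinh(\xi\cdot x)|\,\e^{-|\xi|^2/(2\beta)}\frac{\dd\xi}{\pi\gamma|\xi|^2}.
\]
The same integral with the first factor $|\xi|$ replaced by $|\xi\cdot x|/|x|$ equals $|\nabla(f\circ H)(x)|=|x|f'(H(x))$. On each circle $|\xi|=\text{const}$, the factor $|\sinh(\xi\cdot x)|$ is an increasing function of $|\xi\cdot x|$. By Chebyshev's association inequality, the first integral is at most $\pi/2$ times the second. This proves \eqref{eq:grad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cycle}(iii) for $\kappa_\infty=0$]
Let $\hat\tau:=\tau\wedge\inf\{t\ge1:|X(t)|\ge2\}$. By Lemma~\ref{lem:poisson} and optional stopping,
\[
\E\hat\tau-1=\E\big[\varphi(X(\hat\tau))-\varphi(X(1))\big].
\]
Put $H_1=H(X(1))$ and $\hat H=H(X(\hat\tau))$. If $\hat\tau>1$, both points lie in the disc of radius $\min\{2,1+\Xi\}$, and $H_1$ and $\hat H$ are within $3\Xi/2$ of $1/2$. Therefore \eqref{eq:f} and \eqref{eq:grad} give
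\[
\big|\varphi(X(\hat\tau))-\varphi(X(1))-f'(1/2)(\hat H-H_1)\big|\le Cf'(1/2)\,\e^{2\beta\Xi}\,(\beta\Xi^2+\gamma).
\]
By Lemma~\ref{lem:overshoot}, the right side has mean $o(\sigma)f'(1/2)$. Also $\Pb(\hat\tau\ne\tau)\le\Pb(\Xi\ge1)\le C\e^{-c/\sigma}$. Lemmas~\ref{lem:rw} and~\ref{lem:overshoot} then yield
\[
\E(\hat H-H_1)/s\to\E S_N-\E B(1)=\E\Theta_0=1/\sqrt2.
\]

It remains to bound $\E(\tau-\hat\tau)$. From any point, the time for $|U|$ to reach $[2,\infty)$ has mean at most $\max_{|x|\le2}\varphi\le C\e^{2\beta}f'(1/2)$. After that, statement (1) in the proof of Lemma~\ref{lem:overshoot} applies. Hence $\sup_x\E_xT\le C\e^{2\beta}f'(1/2)$, and
\[
\E(\tau-\hat\tau)\le C\e^{2\beta-c/\sigma}f'(1/2)=o(\sigma)f'(1/2).
\]
Since $sf'(1/2)\to\infty$, we conclude that
\[
\E\tau\sim\frac{s\,f'(1/2)}{\sqrt2}=\frac{2\sqrt\pi}{\sigma\Lambda(\beta)}\sim\frac1{\nu_0}.\qedhere
\]
\end{proof}

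\section{Analysis of a cycle when clumps are rare}\label{sec:rare}

In this section $\kappa_\infty\in(0,\infty]$, and constants may also depend on $\kappa_\infty$. Then
\[
\gamma\ge c\sigma,\qquad c/\sigma\le\beta\le C/\sigma^2,\qquad c/\beta\le\ell\le1/\beta.
\]
Write $p_\infty:=p(\kappa_\infty)$, with $p(\infty):=1$, and $R:=\lceil\sigma^{-2}\rceil$. We show that the oscillator either yields again within a bounded number of half-periods, or relaxes to equilibrium by time $R$. In the second case the next slip is described by time reversal.

\subsection{Relaxation to equilibrium}

The invariant law $\mu$ of $U$ has density $\mu(x)=\frac{\beta}{2\pi}\e^{-\beta H(x)}$. By \eqref{eq:contract}, $\|\e^{tA}\|\le\e^{-c/\sigma}$ for $t\ge R-1$. The formula for $\Sigma_t$ therefore shows that
\begin{equation}\label{eq:mix}
\sup_{t\ge R-1}\ \sup_{|x|,|x'|\le1/\sigma}\Big|\frac{\Pb_x(U(t)\in\dd x')}{\mu(x')\dd x'}-1\Big|\to0.
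\end{equation}
In particular, the law of $U(R)$ approaches $\mu$ in total variation, uniformly over $|x|\le1/\sigma$. From \eqref{eq:gauss} we also have, for integers $n\ge1$,
\begin{equation}\label{eq:crude}
\Pb_x\Big(\sup_{t\le n}|U(t)|\ge|x|+r\Big)\le Cn\,\e^{-c\beta r^2}.
\end{equation}

\begin{lemma}\label{lem:noreturn}
There are $c_1,c_2>0$ such that for all $v\ge0$, $|x|\le1+v/\beta$, $u\in\R$ and integers $1\le n\le R$,
\[
\Pb_x\Big(\sup_{n\le t\le R}|U(t)|\ge1+u/\beta\Big)\le C\e^{-c_2(u-v)}\big(\e^{-c_1\kappa^2n}+\e^{-c/\sigma}\big).
\]
\end{lemma}

\begin{proof}
For $t\in[j,j+1]$, \eqref{eq:contract} gives $|\e^{tA}x|\le1+v/\beta-c_3\gamma j'$. So $|U(t)|\ge1+u/\beta$ forces $|G(t)|\ge g:=c_3\gamma j'+(u-v)/\beta$. For $d>0$ and $d'\in\R$ we have $((d+d')^+)^2\ge d^2+2dd'$. Thus
\[
\frac{(g^+)^2}{\sigma^2j'}\ge\frac{c_3^2}{2\pi}\kappa^2j'+c_3(u-v).
\]
Apply \eqref{eq:gauss} and sum over $n\le j\le R$. The terms with $j'=j$ form a geometric series. For the others, of which there are at most $R$, we have $\kappa^2j'=\pi\beta\ge c/\sigma$.
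\end{proof}

\subsection{First yield from equilibrium}

Let
\[
m(x):=\E_xT,\qquad m^*:=\sup_xm(x),\qquad \bar m:=\int m\dd\mu.
\]
These are finite by the proof of Lemma~\ref{lem:regen}. On $[T>0]$ put $\Theta_U:=U_2(T)^2/2$. For $w>0$ let $x_w:=(1,-\sqrt{2w/\beta})$.

\begin{lemma}\label{lem:reverse}
Under $\Pb_\mu$ and on $[T>0]$, the sign $U_1(T)$ is fair and independent of $\Theta_U$, and
\begin{equation}\label{eq:reverse}
\Pb_\mu(T>0,\ \beta\Theta_U\in\dd w)=\frac1\pi\,\e^{-\beta/2}\,\e^{-w}\,m(x_w)\dd w.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the symmetry $U\mapsto-U$. Extend the stationary process to all real times. Then $U_1$ is a stationary Gaussian process with continuous derivative $U_2$. Hence $\hat U(t):=(U_1(-t),-U_2(-t))$ has the same law as $U$. We use Rice's formula with velocity marks (see \cite[Chapters 7 and 10]{LLR}): the times at which $U_1=1$ are almost surely isolated and have $U_2\neq0$, and for Borel $g\ge0$,
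\[
\E_\mu\sum_{t:\,U_1(t)=1}g(t,U_2(t))=\iint g(t,y)\,|y|\,\mu(1,y)\dd y\dd t.
\]
For $t,y>0$, we have $T=t$ and $U(T)=(1,y)$ exactly when $\hat U(-t)=(1,-y)$ and $|\hat U_1|<1$ on $(-t,0]$. Apply Rice's formula and the strong Markov property to $\hat U$. This gives
\[
\Pb_\mu\big(T\in\dd t,\ U_1(T)=1,\ U_2(T)\in\dd y\big)=y\,\mu(1,y)\,\Pb_{(1,-y)}(T>t)\dd t\dd y.
\]
Integrate over $t$, add the two signs, and substitute $w=\beta y^2/2$.
\end{proof}

Since $\Pb_\mu(T>0)\to1$, \eqref{eq:reverse} implies $m^*\ge c\,\e^{\beta/2}$. In particular $R=o(m^*)$.

\begin{lemma}\label{lem:forget}
We have $m^*\sim\bar m$. Uniformly over $|x|\le1/2$, $m(x)\sim\bar m$, and the laws of $U(T)$ under $\Pb_x$ and $\Pb_\mu$ are at total variation distance $o(1)$. Uniformly over $|x|\le2$,
\begin{equation}\label{eq:mx}
m(x)=\bar m\,\big(\Pb_x(T>R)+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
If $|x|\le1/\sigma$, then $m(x)\le R+\E_xm(U(R))\le R+\bar m+o(m^*)$ by \eqref{eq:mix}. Suppose $|x|>1/\sigma$ and $x$ lies in the strip. The entry $(\e^A)_{12}$ is at least $c$, so $\E_xU_1(1)$ has modulus at least $c/\sigma$. Hence $m(x)\le1+o(m^*)$. Outside the strip $m=0$. As $\bar m\le m^*$, these bounds give $m^*\sim\bar m$.

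If $|x|\le1/2$, then $\Pb_x(T\le R)\to0$ by \eqref{eq:crude}. So the law of $U(R)$ restricted to $[T>R]$ is within $o(1)$ of $\mu$ in total variation. The Markov property at time $R$ gives the second assertion. For \eqref{eq:mx}, write $m(x)=\E_x(T\wedge R)+\E_x[m(U(R));T>R]$ and note that $\Pb_x(|U(R)|>1/2)\to0$.
\end{proof}

\begin{lemma}\label{lem:entrance}
We have $\bar m\sim\pi\e^{\beta/2}/p_\infty^2$. Under $\Pb_\mu$, on $[T>0]$, the density of $\beta\Theta_U$ is at most $C\e^{-w}$. It converges pointwise to $\e^{-w}\Pb(J_{\kappa_\infty}>w/\kappa_\infty)/p_\infty$ if $\kappa_\infty<\infty$, and to $\e^{-w}$ if $\kappa_\infty=\infty$.
\end{lemma}

\begin{proof}
Fix $w>0$ and start $U$ from $x_w$. Its initial speed is at least $c\sqrt w\,\sigma$, so $\Pb(T\le1)\to0$ by Lemma~\ref{lem:local}(ii). Since $|x_w|\le1+w/\beta$, Lemma~\ref{lem:noreturn} gives
\[
\Pb(n\le T\le R)\le C\e^{c_2w}\e^{-c_1\kappa^2n}+o(1).
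\]
If $\kappa_\infty=\infty$, take $n=1$ to see that $\Pb(T>R)\to q(w):=1$. If $\kappa_\infty<\infty$, apply Lemma~\ref{lem:rw}(b) with $h_\sigma=w/\kappa$, and then let $n\to\infty$. By Lemma~\ref{lem:walk}(ii),
\[
\Pb(T>R)\to q(w):=\Pb(w/\kappa_\infty+S_n<0\ \ \forall n\ge1)=p_\infty\,\Pb(J_{\kappa_\infty}>w/\kappa_\infty).
\]
In both cases $\int_0^\infty\e^{-w}q(w)\dd w=p_\infty^2$, again by Lemma~\ref{lem:walk}(ii).

By Lemma~\ref{lem:forget}, $m(x_w)/\bar m$ is bounded uniformly in $w$ and converges to $q(w)$. Integrating \eqref{eq:reverse} and using dominated convergence gives $\pi^{-1}\e^{-\beta/2}\,\bar m\,p_\infty^2\to1$. Substituting this back into \eqref{eq:reverse} proves the remaining claims.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cycle} for $\kappa_\infty>0$}

Let $U$ start from $(1,0)$. By \eqref{eq:compare}, $|X-U|\le K(1)$ on $[0,\tau]$. By Lemma~\ref{lem:local}(i), $\beta K(1)\to0$ in every $L^k$.

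\medskip\noindent\emph{Parts (ii) and (iii).}
Lemma~\ref{lem:noreturn} with $u=-1$ and $v=0$ gives
\[
\Pb(n\le\tau\le R)\le C\e^{-c_1\kappa^2n}+o(1).
\]
If $\kappa_\infty=\infty$, it follows that $\Pb(\tau>R)\to1$. If $\kappa_\infty<\infty$, we combine this bound with Lemma~\ref{lem:rw}(a). The law of $(\eps,\Theta/s)$ restricted to $[\tau\le R]$ then converges to that of $((-1)^N,S_N)$ restricted to $[N<\infty]$, and $\Pb(\tau>R)\to p_\infty$.

In both cases $\Pb(\tau>R,\ |X(R)|>1/2)\to0$. By the Markov property at time $R$ and Lemmas~\ref{lem:reverse}--\ref{lem:entrance}, given $[\tau>R]$ the pair $(\eps,\beta\Theta)$ converges to a fair sign and an independent variable with the limiting density in Lemma~\ref{lem:entrance}. Since $\beta\Theta=\kappa\Theta/s$, this proves (ii). Moreover,
\[
\E\tau=\E(\tau\wedge R)+\E[m(X(R));\tau>R]\sim p_\infty\bar m\sim\frac{\pi\e^{\beta/2}}{p_\infty}.
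\]
As $\beta\to\infty$, we have $\Lambda(\beta)\sim\beta\e^{-\beta/2}$, and hence $\nu_0\sim p_\infty\e^{-\beta/2}/\pi$. This proves (iii).

\medskip\noindent\emph{Part (i).}
On $[\tau\le R]$ we have $|X(\tau)|\le\sup_{1\le t\le R}|U(t)|+K(1)$. By Lemma~\ref{lem:noreturn} with $n=1$ and $v=0$, the variable $\beta(\sup_{1\le t\le R}|U(t)|-1)^+$ has a uniform exponential tail. So $\E[(\beta\Theta)^k;\tau\le R]\le C_k$.

Next let $g(x):=\E_x(\beta\Theta_U)^k$ for $x$ in the open strip, and $g:=0$ elsewhere. Then
\[
\E[(\beta\Theta)^k;\tau>R]=\E[g(X(R));\tau>R].
\]
By \eqref{eq:mix} and Lemma~\ref{lem:entrance}, the event $[|X(1)|\le2,\ |X(R)|\le1/\sigma]$ contributes at most $2\int g\dd\mu\le C_k$ to this expectation.

For the rest we need a crude bound on $g$. Markov's inequality and \eqref{eq:crude}, with $n=\lceil\e^{c\beta r^2/2}\rceil$, give
\[
\Pb_x(|U(T)|\ge|x|+r)\le\frac{m^*}{n}+Cn\e^{-c\beta r^2}\le C\e^{\beta/2-c\beta r^2/2}.
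\]
Hence $g(x)\le C_k\beta^k(1+|x|)^{2k}$. The event that $\tau>R$ and either $|X(1)|>2$ or $|X(R)|>1/\sigma$ has probability smaller than every power of $\sigma$. On $[\tau>R]$, all moments of $|X(R)|$ are bounded. Since $\beta\le C\sigma^{-2}$, the Cauchy--Schwarz inequality shows that this event contributes $o(1)$. As $\ell\ge c/\beta$, part (i) follows. \qed

\section{Proofs of the main results}\label{sec:proofs}

The interval $[0,\infty]$ is compact. To prove uniformity in $\gamma$, it is therefore enough to argue along sequences with $\sigma\to0$ and $\kappa\to\kappa_\infty\in[0,\infty]$.

Let $\delta:=K(\rho)-K(\tau)$, so that $\Delta=P(1)+\eps\delta$ and $V=K(1)+\delta$. Apply Lemma~\ref{lem:local}(iii) at time $\tau$, together with Theorem~\ref{th:cycle}(i) and the bounds $c\sigma^2\le\ell\le s$. This gives
\[
\|\delta-\Theta\|_2\le C\big(\gamma\ell^{3/2}+\sigma\ell^{3/4}\big)=o(\ell).
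\]
Also $\|K(1)\|_2\le C\sigma^3=o(\ell)$. Hence
\begin{equation}\label{eq:approx}
\|\Delta-\eps\Theta\|_2+\|V-\Theta\|_2=o(\ell).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $\kappa_\infty<\infty$. By \eqref{eq:approx} and Theorem~\ref{th:cycle}(i) and (ii), the quantities
\[
\E V/s,\qquad \E\Delta^2/s^2,\qquad \E\Delta/s,\qquad \E(\eps\Delta)/s,\qquad \E\eps
\]
converge to $\E\Theta_{\kappa_\infty}$, $\E\Theta_{\kappa_\infty}^2$, $\E(\eps_{\kappa_\infty}\Theta_{\kappa_\infty})$, $\E\Theta_{\kappa_\infty}$ and $\E\eps_{\kappa_\infty}$, respectively. Proposition~\ref{prop:cycle}, Theorem~\ref{th:cycle}(iii) and Lemma~\ref{lem:walk} then give
\begin{equation}\label{eq:final}
\cK\sim\nu_0\,s\sqrt{a(\kappa)/2}=\frac{\sigma^2}4\Lambda(\beta)a(\kappa),\qquad \cD\sim2s\,b(\kappa)\,\cK.
\end{equation}

If $\kappa_\infty=\infty$, the same argument gives $\beta\,\E V\to1$, $\beta^2\,\E\Delta^2\to2$, $\beta\,\E\Delta\to0$ and $\E\eps\to0$. So $\cK\sim\nu_0/\beta$ and $\cD\sim2\cK/\beta$. In this case $s\sqrt{a(\kappa)/2}\sim s\,b(\kappa)\sim1/\beta$ by Lemma~\ref{lem:walk}(i), so \eqref{eq:final} holds again. Since $2s=\sqrt{2\pi}\,\sigma$, the theorem follows.
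\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slips}]
Immediately after time $\rho$, the process $\eps Y$ takes negative values almost surely, so no slip extends beyond the end of a cycle. By the renewal-reward theorem, $\nu(r)\,\E\rho$ is the mean number of slips of size larger than $r$ in one cycle.

The size of a slip ending at $\rho$ lies between $\delta$ and $\delta+K(1)$. All other slips of the cycle occur during $[0,1]$, and the mean number of them that exceed $r$ is at most $\E K(1)/r=o(1)$. The limit law of $\Theta/\ell$ has no atoms. Therefore
\[
\nu(r)\,\E\rho=\Pb(\Theta>r)+o(1).
\]
If $\kappa_\infty<\infty$, Theorem~\ref{th:cycle}(ii) and Lemma~\ref{lem:walk}(iii) show that
\[
\Pb(\Theta>r)\to\e^{-\kappa_\infty h}\,\Pb(J_{\kappa_\infty}>h),\qquad h:=\frac{x}{1+\kappa_\infty}.
\]
This is also the limit of $\e^{-\beta r}\Pb(sJ_\kappa>r)$, because the law of $J_\kappa$ is atomless and weakly continuous in $\kappa$. If $\kappa_\infty=\infty$, both expressions tend to $\e^{-x}$. Theorem~\ref{th:cycle}(iii) completes the proof.
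\end{proof}

\begin{appendices}

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

\emph{Parts (i) and (ii).} Start $X$ from $(1,-y)$ with $0\le y\le1/8$. For $t\le1$,
\[
Y(t)=-y\e^{-\gamma t}-\int_0^t\e^{-\gamma(t-u)}Z(u)\dd u+\Upsilon(t),
\]
where
\[
\Upsilon(t):=\sigma W(t)-\sigma\gamma\int_0^t\e^{-\gamma(t-u)}W(u)\dd u,\qquad |\Upsilon(t)|\le2\sigma\omega t^{1/3}.
\]
In particular $|Y(t)|\le y+t+2\sigma\omega$. If $\sigma\omega>1/16$, this gives $K(1)\le\int_0^1|Y|\le C\sigma\omega$, which suffices for (i).

Suppose $\sigma\omega\le1/16$. Then $|Z(t)-1|\le\int_0^1|Y|\le3/4$, so $Z\ge1/4$ on $[0,1]$. Consequently,
\[
Y(t)\le-\e^{-\gamma_0}(y+t/4)+2\sigma\omega t^{1/3}.
\]
The function $2\sigma\omega t^{1/3}-\e^{-\gamma_0}t/4$ is at most $C(\sigma\omega)^{3/2}$, and it is negative for $t>C(\sigma\omega)^{3/2}$. Hence $K(1)\le\int_0^1Y^+\le C(\sigma\omega)^3$, which proves (i). On the event in (ii), with $C$ large enough, $Y<0$ throughout $[0,1]$. Then $P\equiv0$, $X=U$ and $1/4\le U_1<1$ on $(0,1]$. This proves (ii).

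\medskip\noindent
\emph{Part (iii).} Up to time $\rho'$ we have $Z=1$ and $\dd Y=-(1+\gamma Y)\dd t+\sigma\dd W$. The variable $\omega':=\sup_{t\ge0}(\sigma W(t)-t/2)$ is exponential with mean $\sigma^2$, and $Y(t)\le y+\omega'-t/2$ for $t\le\rho'$. Thus
\[
\rho'\le2(y+\omega'),\qquad \sup_{t\le\rho'}Y(t)\le y+\omega'.
\]
Since $K(\rho')=\int_0^{\rho'}Y\dd t$, It\^o's formula for $Y^2/2$ gives
\[
K(\rho')-\frac{y^2}2=-\gamma\int_0^{\rho'}Y^2\dd t+\frac{\sigma^2}2\rho'+\sigma\int_0^{\rho'}Y\dd W.
\]
By the Burkholder--Davis--Gundy inequality, the three terms have $L^k$ norms at most $C_k\gamma\bar y^3$, $C_k\sigma^2\bar y$ and $C_k\sigma\bar y^{3/2}$. Finally $\sigma^2\bar y\le\sigma\bar y^{3/2}$, because $\bar y\ge\sigma^2$. \qed

\section{Proof of Lemma~\ref{lem:walk}}\label{app:walk}

We use two classical results. The first is the Baxter--Spitzer identity \cite[Section XVIII.3]{Fe}: for $|r|<1$ and real $\lambda$,
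\begin{equation}\label{eq:baxter}
1-\E\big[r^N\e^{i\lambda S_N};N<\infty\big]=\exp\Big(-\sum_{n\ge1}\frac{r^n}{n}\,\E\big[\e^{i\lambda S_n};S_n>0\big]\Big).
\end{equation}
The second concerns the Gaussian walk with small or zero drift \cite{CP}:
\begin{equation}\label{eq:CP}
\lim_{\kappa\to0}\frac{\Pb(N=\infty)}{\kappa}=\E J_0=\frac1{\sqrt2},\qquad \frac{\E J_0^2}{2\,\E J_0}=\frac{|\zeta(1/2)|}{\sqrt{2\pi}}.
\end{equation}
Taking $\lambda=0$ and $r\uparrow1$ in \eqref{eq:baxter} gives $\Pb(N=\infty)=p(\kappa)$ for $\kappa>0$. Differentiating \eqref{eq:baxter} at $\lambda=0$ gives
\begin{equation}\label{eq:diff}
\frac{\E[r^NS_N;N<\infty]}{1-\E[r^N;N<\infty]}=\sum_{n\ge1}\frac{r^n}{n}\,\E S_n^+.
\end{equation}
By Abel's theorem, \eqref{eq:diff} extends to $r=-1$ for all $\kappa\ge0$, and to $r=1$ for $\kappa>0$.

\medskip\noindent
\emph{Part (i).} The claims about $a$ and $p$ follow from \eqref{eq:pab} and \eqref{eq:CP}. Let $\psi(x):=\E(\mathcal N(0,1)-x)^+$ and $g_\kappa(t):=t^{-1/2}\psi(\kappa\sqrt t/2)$. Then $\E S_n^+/n=g_\kappa(n)$, and $\int_0^\infty g_\kappa=1/\kappa$ for $\kappa>0$. Hence
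\[
b(\kappa)=\sum_{n\text{ odd}}\Big(\int_{n-1}^{n+1}g_\kappa(t)\dd t-2g_\kappa(n)\Big).
\]
The function $g_\kappa$ is strictly convex, being the product of $t^{-1/2}$ and a positive, nonincreasing, convex function. So every term is positive. Also $g_\kappa''(t)\le Ct^{-5/2}$ uniformly in $\kappa\ge0$, so the series converges uniformly and defines a continuous function on $[0,\infty)$.

For $\kappa=0$, use the expansion
\[
\sum_{n\le2j,\ n\text{ odd}}n^{-1/2}=\sqrt{2j}+(1-2^{-1/2})\zeta(1/2)+o(1)
\]
together with $\psi(0)=(2\pi)^{-1/2}$ and $\zeta(1/2)<0$. This gives the value of $b(0)$ in \eqref{eq:zero}. The Gaussian decay of $\psi$ gives $\kappa b(\kappa)\to1$ as $\kappa\to\infty$.

\medskip\noindent
\emph{Part (ii).} Let $S':=-S$. The density of $S_1'$ at $u$ is $\e^{\kappa u}$ times that of $S_1$. Therefore
\begin{equation}\label{eq:tilt}
\Pb(N<\infty,\ S_N\in\dd u)=\e^{-\kappa u}\,\Pb(J_\kappa\in\dd u).
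\end{equation}
In particular $\Pb(J_\kappa>\cE/\kappa)=1-\E\e^{-\kappa J_\kappa}=p(\kappa)$.

For the last claim, decompose according to the time $n\ge1$ at which $\min_{j\ge1}S_j'$ is attained, and reverse the order of the first $n$ steps:
\begin{align*}
\Pb\Big(\min_{j\ge1}S_j'>h\Big)&=p(\kappa)\sum_{n\ge1}\Pb\big(S_n'>h,\ S_j'>S_n'\text{ for }1\le j<n\big)\\
&=p(\kappa)\sum_{n\ge1}\Pb\big(S_n'>h,\ S_j'<0\text{ for }1\le j<n\big)=p(\kappa)\,\Pb(J_\kappa>h).
\end{align*}

\medskip\noindent
\emph{Part (iii).} We have $\E\eps_\kappa<1$ because $\Pb(N=1)>0$. Let $\kappa>0$ and write $p=p(\kappa)$. By \eqref{eq:tilt}, the two cases in the definition of $\Theta_\kappa$ reproduce the law of $\min\{J_\kappa,\cE/\kappa\}$ on $[J_\kappa<\cE/\kappa]$ and on its complement. Thus
\[
\E\Theta_\kappa=\frac{1-\E\e^{-\kappa J_\kappa}}{\kappa}=\frac p\kappa=\sqrt{a(\kappa)/2}.
\]
Using \eqref{eq:tilt} and then \eqref{eq:diff} at $r=1$,
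\[
\E\Theta_\kappa^2=2\,\E\int_0^{J_\kappa}h\,\e^{-\kappa h}\dd h=\frac{2p}{\kappa^2}-\frac2\kappa\,\E[S_N;N<\infty]=2\,\E\Theta_\kappa\Big(\frac1\kappa-\sum_{n\ge1}\frac{\E S_n^+}{n}\Big).
\]
The event $[N=\infty]$ contributes nothing to $\E\eps_\kappa$ or $\E(\eps_\kappa\Theta_\kappa)$. So \eqref{eq:diff} at $r=-1$ gives
\begin{equation}\label{eq:alt}
\frac{\E(\eps_\kappa\Theta_\kappa)}{1-\E\eps_\kappa}=\sum_{n\ge1}\frac{(-1)^n}{n}\,\E S_n^+.
\end{equation}
When the two series are combined, the even terms cancel and the odd terms double. This is the stated identity.

For $\kappa=0$, $\Theta_0$ has the law of $J_0$, and the right side of \eqref{eq:alt} equals
\[
\frac1{\sqrt{2\pi}}\sum_{n\ge1}\frac{(-1)^n}{\sqrt n}=-\frac{(\sqrt2-1)\,|\zeta(1/2)|}{\sqrt{2\pi}}.
\]
Adding $\E J_0^2/(2\,\E J_0)$ from \eqref{eq:CP} gives $b(0)$, as required. \qed

\end{appendices}

\end{document}
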